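\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{\bf Definition}
\newtheorem{ex}[thm]{\bf Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\def \Q{\mathbb{Q}}
\def \C{\mathbb{C}}
\def \P{\mathbb{P}}
\def \HH{\mathbb{H}}
\def \K{\mathcal{K}}
\def \O{\mathcal{O}}
\def \B{\mathfrak{B}}
\def \SL{{\rm SL}}
\def \PGL{{\rm PGL}}
\def \Sym{{\rm Sym}}

\title[Closed orbits, Hodge numbers, cellular decompositions]
{Closed orbits, Hodge numbers and cellular decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14L30, 14C30; Secondary 14F17, 32M25}
\keywords{Bia{\l}ynicki-Birula decomposition, closed orbits, vector fields,
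Hodge numbers, rational smoothness.}

\begin{document}

\begin{abstract}
We study how the fixed points of a Borel subgroup, or equivalently the closed
orbits of a linear algebraic group, constrain the cohomology of a smooth
projective variety. For a Borel subgroup of $\SL_2$ whose fixed locus has
dimension $d$, we prove that $h^{p,q}=0$ whenever $q\geq 1$ and $p\geq 2q+d$.
The Carrell--Lieberman bound $|p-q|\leq d$ is false in this setting: every
connected linear algebraic group that is not nilpotent acts, with finitely many
closed orbits, on smooth projective varieties having odd cohomology and nonzero
Hodge numbers with $|p-q|$ arbitrarily large. Thus tori are the only connected
reductive groups for which finitely many closed orbits force a cellular
decomposition. We also show that the vanishing theorem fails for rationally
smooth varieties.
\end{abstract}
\maketitle

\section*{Introduction and Statement of the Main Results}

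Let $X$ be a smooth complex projective variety. If a torus acts on $X$ with
finitely many fixed points, then $X$ is paved by affine spaces, by the theorem
of Bia{\l}ynicki-Birula (\cite{bb1}). In particular its Hodge numbers
$h^{p,q}(X)=\dim H^q(X,\Omega_X^p)$ vanish for $p\neq q$, and it has no odd
cohomology. Gonzales (\cite{go}) extended the vanishing of odd cohomology, and
with it GKM theory, to the \emph{$\Q$-filtrable} varieties, where the affine
spaces are replaced by rationally smooth cells. His main examples are the
rationally smooth embeddings of reductive groups.

\smallskip

In those examples, as for flag varieties, the torus lies in a larger connected
group $G$ that has finitely many orbits. This hypothesis alone makes the
cohomology of a smooth projective variety diagonal; see \cite{bri:van} and
\cite{virk}. For a torus, however, much less is needed. Its fixed points are its
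\emph{closed} orbits, and only these have to be finite in number. The closed
orbits of $G$ correspond to the fixed points of a Borel subgroup $B\subset G$.
So one may ask what remains of the theory when the fixed points of a torus are
replaced by those of $B$.

\smallskip

There is evidence that much remains. Carrell and Lieberman (\cite{cl}) proved
that if a vector field on $X$ has a nonempty zero set of dimension $d$, then
\begin{equation}\tag{$*$}
h^{p,q}(X)=0\qquad\text{for } |p-q|>d .
\end{equation}
This covers both tori and the additive group. The smallest non-commutative
connected group is the group $\B$ of affine transformations of the line, a Borel
subgroup of $\PGL_2$. When its unipotent radical has a single fixed point, the
cohomology of $X$ is completely understood, by work of Akyildiz--Carrell
(\cite{ac}) and Brion--Carrell (\cite{bc}), extended to larger groups by
Hausel--Rychlewicz (\cite{hr}). General actions of $\SL_2$ were studied by
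Carrell--Sommese (\cite{cs2}). But $X^{\B}$ can be finite while every vector
field coming from $\B$ has a large zero set, and then $(*)$ says little.

\medskip

The purpose of this article is to show that $(*)$ fails for all connected
solvable groups that are not nilpotent, and to prove a vanishing theorem that
replaces it for $\B$.

\medskip

Section 1 recalls the results on torus actions and vector fields that we use. In
Section 2 we bound the weights of local cohomology along attracting cells. This
leads, in Section 3, to our first main result.

\medskip

\noindent{\bf Theorem \ref{van.thm}.}
{\it Let $H$ be a connected solvable linear algebraic group with one-dimensional
unipotent radical. Let $X$ be a smooth projective $H$-variety, and let
$d=\dim X^H$. Then
\begin{enumerate}[(a)]
\item $h^{p,0}(X)=0$ for $p>d$;
\item $h^{p,q}(X)=0$ for $q\geq 1$ and $p\geq 2q+d$.
\end{enumerate}
}

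For instance, if $\SL_2$ has finitely many closed orbits in $X$, then for every
$n>0$ the Hodge coniveau of $H^n(X)$ is greater than $n/3$
(Corollary \ref{rankone.cor}).

\smallskip

Unlike $(*)$, the theorem allows $p-q$ to grow linearly with $q$. In Section 4
we show that such growth does occur, already when $d=0$.

\medskip

\noindent{\bf Theorem \ref{odd.thm}.}
{\it Let $G$ be a connected linear algebraic group that is not nilpotent.
\begin{enumerate}[(a)]
\item For every elliptic or hyperelliptic curve $C$, there is a smooth projective
$G$-variety with finitely many closed orbits whose rational cohomology contains
a Tate twist of $H^1(C,\Q)$ as a direct summand.
\item For all integers $p,q$ with $0\leq q\leq p\leq 4q/3$, there is a smooth
projective $G$-variety with finitely many closed orbits and $h^{p,q}\neq 0$.
\end{enumerate}
}

The varieties in (a) have no paving by affine spaces, and they are not
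$\Q$-filtrable for any torus action. Among connected reductive groups, the
conclusion of Bia{\l}ynicki-Birula's theorem therefore characterizes tori
(Corollary \ref{tori.cor}).

\smallskip

In Section 5 we show that Theorem \ref{van.thm} is sharp for $q\leq1$ and every
$d$. We also show that smoothness cannot be weakened to rational smoothness, in
contrast with the results of \cite{go} on torus actions.

\medskip

\noindent{\bf Theorem \ref{ratsm.thm}.}
{\it For every $g\geq 1$ there is a normal, rationally smooth, projective
$\PGL_2$-threefold with finitely many closed orbits and $h^{2,1}=g$.}

\medskip

These results do not give a complete answer. For actions of $\B$ with finitely
many fixed points, they place the supremum of $p/q$ over the nonzero Hodge
numbers between $4/3$ and $2$, and we do not determine it. Nor do we prove a
vanishing theorem in terms of $\dim X^B$ when the unipotent radical of $B$ has
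dimension two or more.

\section{Torus Actions, Vector Fields and Closed Orbits}

Varieties are complex and irreducible, and groups are linear algebraic.

\subsection{The Bia{\l}ynicki-Birula decomposition}
When $\C^*$ acts on a variety, we let it act by pull-back on functions, on forms,
and on sections and cohomology of equivariant sheaves. An element $\sigma$ has
{\bf weight} $k$ if $t^*\sigma=t^k\sigma$ for all $t\in\C^*$.

Let $X$ be a smooth projective $\C^*$-variety and let $F$ be a connected component
of $X^{\C^*}$. Then $F$ is smooth, and
$$\Omega^1_X|_F=P_F\oplus\Omega^1_F\oplus M_F,$$
where $P_F$ has positive weights and $M_F$ has negative weights. Let $c_X(F)$ be
the rank of $M_F$, and put
$$X_F=\{x\in X\,|\,\lim_{t\to0}tx\in F\}.$$

\begin{thm}\label{bb.thm}
Keep the above notation.
\begin{enumerate}[(a)]
\item $X_F$ is a smooth locally closed subvariety, whose conormal bundle restricts
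to $M_F$ on $F$. The limit map $\pi_F:X_F\to F$ is a locally trivial bundle of
affine spaces.
\item $X$ has a filtration by closed subsets whose successive differences are
the $X_F$.
\item There are isomorphisms of Hodge structures
$$H^n(X,\Q)\simeq\bigoplus_F H^{n-2c_X(F)}(F,\Q)(-c_X(F)).$$
In particular, $h^{p,q}(X)=\sum_F h^{p-c_X(F),\,q-c_X(F)}(F)$. \hfill $\square$
\end{enumerate}
\end{thm}

Parts (a) and (b) are proved in \cite{bb1} and \cite{bb2}. The formula for Hodge
numbers is due to Fujiki (\cite{fu}) and Carrell--Sommese (\cite{cs1}). The
isomorphism in (c) comes from a decomposition of motives (\cite{bro}).

\subsection{Vector fields}
We write $\iota_\xi$ for contraction with a vector field $\xi$.

\begin{thm}[\cite{cl}]\label{cl.thm}
Let $\xi$ be a vector field on a smooth projective variety $X$, with nonempty
zero set $Z$.
\begin{enumerate}[(a)]
\item The maps $\iota_\xi:H^q(X,\Omega_X^p)\to H^q(X,\Omega_X^{p-1})$ are zero.
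\item $h^{p,q}(X)=0$ for $|p-q|>\dim Z$. \hfill $\square$
\end{enumerate}
\end{thm}

\subsection{Closed orbits}
Let a connected group $G$ act on a projective variety $X$, and let $B\subset G$ be
a Borel subgroup. A closed orbit is complete, so it is a flag variety and contains
exactly one $B$-fixed point. Conversely, the orbit of a $B$-fixed point is an
image of $G/B$, so it is closed. Hence the closed orbits of $G$ are in bijection
with the points of $X^B$. We use this without further mention.

\section{Local Cohomology along Attracting Cells}

In this section $X$ is a smooth projective $\C^*$-variety. Estimating the weights
of local cohomology along a stratification is a standard method, which goes back
to Kempf (\cite{ke}) and Teleman (\cite{te}). We need to apply it to strata that
are finer than the $X_F$.

\begin{dfn}
An {\bf attracting cell} is a subvariety $W=\pi_F^{-1}(S)$, where $F$ is a
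component of $X^{\C^*}$ and $S$ is a smooth affine locally closed subvariety of
$F$. We call $S$ the {\bf center} of $W$.
\end{dfn}

By Theorem \ref{bb.thm}, an attracting cell is smooth, affine and $\C^*$-stable.
The ring $\O(W)$ has nonnegative weights, and its part of positive weight is the
ideal of $S$.

\begin{lem}\label{filt.lem}
Let $Z$ be a closed subset of $X^{\C^*}$. There are $\C^*$-stable open subsets
$$\emptyset=O_{-1}\subset O_0\subset O_1\subset\ldots\subset O_m=X$$
such that each $W_i=O_i\setminus O_{i-1}$ is an attracting cell whose center is
contained in $Z$ or disjoint from $Z$. For $i\geq 1$, the cell $W_i$ has positive
codimension.
\end{lem}

\begin{proof}
Every nonempty closed subset of a component $F$ has a nonempty open subset that is
smooth, irreducible and affine, and is contained in $Z$ or disjoint from $Z$. By
noetherian induction, $F$ has a filtration by closed subsets whose differences are
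of this kind. Pull these filtrations back by the maps $\pi_F$, use them to refine
the filtration of Theorem \ref{bb.thm} (b), and pass to complements. The last
assertion holds because $X$ is irreducible.
\end{proof}

If $W$ is closed in a $\C^*$-stable open subset $O$, we write $H^*_W(-)$ for the
cohomology of $O$ with supports in $W$, in the Zariski topology. By Sumihiro's
theorem (\cite{su}), both $O$ and $O\setminus W$ are covered by finitely many
$\C^*$-stable affine open subsets. It follows from the associated \v{C}ech
complexes that all the cohomology and hypercohomology groups below are direct sums
of weight spaces.

\begin{prop}\label{weights.prop}
Let $W$ be an attracting cell of codimension $c$, whose center $S$ has dimension
$s$. Then $H^i_W(\Omega^j_X)=0$ for $i\neq c$, and every weight of
$H^c_W(\Omega_X^j)$ is at least $j-c-s$.
\end{prop}

\begin{proof}
Let $N$ be the normal bundle of $W$. Since $W$ and $X$ are smooth, the local
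cohomology sheaves of $\Omega^j_X$ along $W$ vanish in degrees other than $c$. In
degree $c$, the subsheaves killed by the powers of the ideal of $W$ form an
exhaustive equivariant filtration, with quotients
$$E_k=\Omega^j_X|_W\otimes\det N\otimes\Sym^kN,\qquad k\geq0.$$
As $W$ is affine, the first assertion follows, and $H^c_W(\Omega^j_X)$ has an
exhaustive filtration with quotients $\Gamma(W,E_k)$.

Each $\Gamma(W,E_k)$ is a finitely generated graded module over the nonnegatively
graded ring $\O(W)$. By the graded Nakayama lemma, its lowest weight is the lowest
weight of $E_k|_S$. So it is enough to bound the weights of $E_k|_S$.

We have $N^*|_S=M_F|_S\oplus N^*_{S/F}$. Hence the weights of $N|_S$ are
nonnegative. Moreover, $\Omega^1_X|_S$ has an equivariant filtration with quotients
$P_F|_S$, $\Omega^1_S$ and $N^*|_S$. Since
$\Lambda^iN^*\otimes\det N=\Lambda^{c-i}N$, the bundle $E_k|_S$ has a filtration
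whose quotients are the restrictions to $S$ of
$$\Lambda^aP_F\otimes\Omega^b_S\otimes\Lambda^{c-i}N\otimes\Sym^kN,
\qquad a+b+i=j,\quad b\leq s,\quad i\leq c.$$
The weights of such a quotient are at least $a$, and $a\geq j-c-s$.
\end{proof}

\begin{cor}\label{open.cor}
If $W$ is an open attracting cell whose center has dimension $s$, then every
weight of $\Gamma(W,\Omega^j_X)$ is at least $j-s$. \hfill $\square$
\end{cor}

\section{The Vanishing Theorem}

\subsection{The graded Koszul complex}
Write $\B=T\ltimes U$, where $T$ is a maximal torus and $U$ is the group of
translations. Let $X$ be a smooth projective $\B$-variety, and let $e$ be the
vector field defined by a generator of the Lie algebra of $U$. The character
through which $T$ acts on this Lie algebra is an isomorphism onto $\C^*$. Using it
or its inverse, we identify $T$ with $\C^*$ in such a way that \emph{$e$ raises the
weights of functions by one}. Then $\iota_e$ raises the weights of forms by one.

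Let $h$ be the vector field that generates the action of $\C^*$. The operators
$\iota_h$ and ${\rm d}$ preserve weights, and Cartan's formula reads
\begin{equation}\label{cartan.eq}
k\sigma=\iota_h\,{\rm d}\sigma+{\rm d}\,\iota_h\sigma
\qquad\text{for every form $\sigma$ of weight $k$.}
\end{equation}

Following \cite{cl}, consider the Koszul complex
$$\K=\big[\,\cdots\xrightarrow{\ \iota_e\ }\Omega^2_X
\xrightarrow{\ \iota_e\ }\Omega^1_X\xrightarrow{\ \iota_e\ }\O_X\,\big],$$
with $\Omega_X^j$ in degree $-j$. It is exact wherever $e$ does not vanish. Let
$t\in\C^*$ act on the term $\Omega^j_X$ by $t^j\,t^*$. This action commutes with
the differential. We call its weights {\bf total weights}, so that a $j$-form of
weight $k$ has total weight $j+k$. A subscript $(p)$ denotes the part of total
weight $p$. When $e$ has a single zero, this is the grading used in \cite{ac}.

The operator $\iota_h$ anticommutes with $\iota_e$. Hence it acts on the
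hypercohomology of $\K$ over any $T$-stable open subset. It raises the degree by
one and lowers the total weight by one.

\begin{lem}\label{koszul.lem}
There are isomorphisms $\HH^{q-p}(X,\K)_{(p)}\simeq H^q(X,\Omega^p_X)$. Moreover,
$\iota_h$ acts by zero on $\HH^*(X,\K)$.
\end{lem}

\begin{proof}
The filtration of $\K$ by the subcomplexes $\Omega_X^{\leq p}$ gives a spectral
sequence
$$E_1^{-p,q}=H^q(X,\Omega^p_X)\Longrightarrow\HH^{q-p}(X,\K),$$
whose differentials preserve total weights. The connected group $T$ acts trivially
on $H^*(X,\C)$, and hence on $H^q(X,\Omega^p_X)$, by the Hodge decomposition. So
$E_1^{-p,q}$ has total weight $p$. Thus the part of total weight $p$ of the
spectral sequence is concentrated in one column. This proves the first assertion.

The operator $\iota_h$ maps $\Omega_X^{\leq p}$ to $\Omega_X^{\leq p-1}$. Under the
isomorphisms just obtained it therefore corresponds, up to sign, to the
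contraction $H^q(X,\Omega^p_X)\to H^q(X,\Omega^{p-1}_X)$. Since $h$ has a zero,
this map vanishes by Theorem \ref{cl.thm} (a).
\end{proof}

\begin{prop}\label{van.prop}
Let $X$ be a smooth projective $\B$-variety, and let $d=\dim X^{\B}$. Then
$h^{p,q}(X)=0$ whenever
$$p-q>d+\max(0,\,q-1).$$
\end{prop}

\begin{proof}
Put $r=p-q$. The hypothesis says that
\begin{equation}\label{hyp.eq}
q\leq r-d,\qquad\text{with strict inequality if } q=0.
\end{equation}
By Lemma \ref{koszul.lem}, we must show that $\HH^{-r}(X,\K)_{(p)}=0$. Apply
Lemma \ref{filt.lem} with $Z=X^{\B}$. Let $W=W_i$ be one of the resulting cells,
of codimension $c$, and let $S$ be its center.

\smallskip

\noindent\emph{Step 1. If $S$ is disjoint from $X^{\B}$, then $\HH^*_W(\K)=0$.}
The zero set of $e$ is $X^U$, which is closed and $T$-stable. If it contained a
point $x\in W$, it would also contain $\lim_{t\to0}tx\in S$, and this limit would
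be fixed by $\B$. So $e$ has no zero on $W$. Hence $\K$ is exact on an open
neighborhood of $W$, and the claim follows by excision.

\smallskip

\noindent\emph{Step 2. If $S\subset X^{\B}$ and $c\geq1$, then
$\HH^{-r}_W(\K)_{(p)}=0$.}
By Proposition \ref{weights.prop}, the terms of $\K$ have local cohomology only in
degree $c$. Therefore $\HH^{-r}_W(\K)$ is a subquotient of
$H^c_W(\Omega_X^{r+c})$. Since $\dim S\leq d$, the same proposition shows that the
weights of this space are at least $r-d$. By \eqref{hyp.eq}, its total weights are
at least
$$(r+c)+(r-d)\ \geq\ r+c+q\ >\ p.$$

\smallskip

Steps 1 and 2, together with the exact sequences
$$\HH^{-r}_{W_i}(\K)\longrightarrow\HH^{-r}(O_i,\K)
\longrightarrow\HH^{-r}(O_{i-1},\K),$$
show that restriction to the open cell,
$$\HH^{-r}(X,\K)_{(p)}\longrightarrow\HH^{-r}(W_0,\K)_{(p)},$$
is injective.

\smallskip

\noindent\emph{Step 3. This restriction map is zero.}
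By Step 1 we may assume that the center of $W_0$ lies in $X^{\B}$, so that it has
dimension at most $d$. By Corollary \ref{open.cor},
\begin{equation}\label{open.eq}
\text{a nonzero homogeneous $j$-form on $W_0$ has weight at least $j-d$.}
\end{equation}
Let $\alpha\in\HH^{-r}(X,\K)_{(p)}$. Since $W_0$ is affine, $\alpha|_{W_0}$ is
represented by an $r$-form $\sigma$ on $W_0$ of weight $p-r=q$. If $q=0$, then
$\sigma=0$ by \eqref{hyp.eq} and \eqref{open.eq}.

Suppose that $q\geq1$. By Lemma \ref{koszul.lem} we have $\iota_h\alpha=0$. So
$\iota_h\sigma=\iota_e\tau$ for some $r$-form $\tau$ on $W_0$, which we may take of
weight $q-1$. As $q-1<r-d$, it follows from \eqref{open.eq} that $\tau=0$. Thus
$\iota_h\sigma=0$. Likewise, ${\rm d}\sigma$ is an $(r+1)$-form of weight
$q<r+1-d$, so ${\rm d}\sigma=0$. Now \eqref{cartan.eq} gives $q\sigma=0$, and hence
$\sigma=0$.
\end{proof}

\subsection{Groups with one-dimensional unipotent radical}
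The normalization of $e$ was essential above: in Proposition \ref{weights.prop},
each attracting direction contributes at least as much weight as $e$ does. For
other groups we restore this property by passing to the fixed locus of a central
subgroup.

\begin{thm}\label{van.thm}
Let $H$ be a connected solvable linear algebraic group with one-dimensional
unipotent radical. Let $X$ be a smooth projective $H$-variety, and let
$d=\dim X^H$. Then
\begin{enumerate}[(a)]
\item $h^{p,0}(X)=0$ for $p>d$;
\item $h^{p,q}(X)=0$ for $q\geq 1$ and $p\geq 2q+d$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $h^{p,q}(X)\neq0$. We must prove that
\begin{equation}\label{goal.eq}
p-q\leq d+\max(0,\,q-1).
\end{equation}
Write $H=T\ltimes U$, where $T$ is a maximal torus, and let $\chi$ be the character
through which $T$ acts on $U$. Choose a one-parameter subgroup
$\lambda:\C^*\to T$ with the same fixed points in $X$ as $T$. By
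Theorem \ref{bb.thm} (c), applied to $\lambda$, there is a component $F$ of $X^T$
with $h^{p-c_X(F),\,q-c_X(F)}(F)\neq0$.

If $\chi$ is trivial, then $U$ acts on $F$, and $F^U$ is a nonempty subset of
$X^H$. Theorem \ref{cl.thm} (b) gives $p-q\leq d$.

If $\chi$ is nontrivial, then $A=\ker\chi$ is a central diagonalizable subgroup of
$H$, and $H/A\simeq\B$. Let $Y$ be the connected component of $X^A$ that contains
$F$. It is a smooth projective $\B$-variety with $\dim Y^{\B}\leq d$. Moreover, $F$
is a component of the fixed locus of $\lambda$ in $Y$, and
$l=c_X(F)-c_Y(F)$ is nonnegative. By Theorem \ref{bb.thm} (c), applied to $Y$, we
have $h^{p-l,\,q-l}(Y)\neq0$. Proposition \ref{van.prop} then gives
$p-q\leq d+\max(0,\,q-l-1)$, which implies \eqref{goal.eq}.
\end{proof}

\begin{cor}\label{rankone.cor}
Let $G$ be a connected reductive group of semisimple rank one, and let $X$ be a
smooth projective $G$-variety with finitely many closed orbits. If
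$h^{p,q}(X)\neq0$ and $p+q>0$, then
$$\min(p,q)>\frac{p+q}{3}.$$
In particular $H^1(X,\Q)=H^3(X,\Q)=0$, and $H^2(X,\Q)$ and $H^4(X,\Q)$ consist of
Hodge classes.
\end{cor}

\begin{proof}
By Hodge symmetry we may assume that $p\geq q$. Theorem \ref{van.thm}, applied to a
Borel subgroup with $d=0$, gives $q\geq1$ and $p<2q$.
\end{proof}

\section{Odd Cohomology with Finitely Many Closed Orbits}

\subsection{The basic construction}
The idea is the following. A pencil of invariant hyperplane sections of a quadric
can have a conic of torus-fixed points, which covers the base $\P^1$ with two
branch points. In a fiber product of several such pencils, these conics combine
into a fixed curve of positive genus. The fiber product has infinitely many closed
orbits, because each pencil has a section consisting of $\B$-fixed points. We use a
different birational model, in which that copy of $\P^1$ is replaced by a
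projective space on which the torus acts with distinct weights.

\smallskip

Regard $\B=T\ltimes U$ as a Borel subgroup of $\PGL_2$. For $j\geq1$, let $V_j$ be
the irreducible $\PGL_2$-module of dimension $2j+1$. Its $T$-weights are
$-j,\ldots,j$, each with multiplicity one, and it carries an invariant
nondegenerate quadratic form $q_j$. The line $\ell_j=V_j^U$ has extreme weight, so
it is isotropic. The line $V_j^T$ is not isotropic, and we choose a coordinate
$z_j$ on it such that $q_j=z_j^2$ there.

Fix $k\geq2$, and let $\kappa_1,\ldots,\kappa_k$ be quadratic forms on $\C^2$ whose
product has $2k$ distinct zeros in $\P^1$. Let $\PGL_2$ act trivially on $\C^2$,
and consider the smooth invariant quadrics
$$Q_j=\{[y_j:v_j]\in\P(V_j\oplus\C^2)\,|\,q_j(y_j)=\kappa_j(v_j)\},
\qquad j=1,\ldots,k.$$
Let $L_j$ be the pull-back of $\O_{Q_j}(1)$ to $Q=Q_1\times\cdots\times Q_k$, and
let $\mathcal P\to Q$ be the bundle of lines in $L_1\oplus\cdots\oplus L_k$.
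Explicitly, a point of $\mathcal P$ is given by nonzero vectors $(y_j,v_j)$ on the
cones over the $Q_j$ and a nonzero vector $m=(m_1,\ldots,m_k)\in\C^k$, modulo the
free action of $(\C^*)^{k+1}$ defined by
$$(y_j,\,v_j,\,m_j)\longmapsto(s_jy_j,\ s_jv_j,\ s_0^{-1}s_jm_j).$$
The group $\PGL_2$ acts on $\mathcal P$ through the vectors $y_j$.

\begin{dfn}
Let $X(\kappa)\subset\mathcal P$ be the closed $\PGL_2$-stable subscheme defined by
the equations $m_iv_j=m_jv_i$, for $1\leq i<j\leq k$.
\end{dfn}

Since $m\neq0$, these equations say that $v_j=m_ju$ for a unique $u\in\C^2$. Thus
$X(\kappa)$ is the base of a principal $(\C^*)^{k+1}$-bundle whose total space
$\widehat X$ is defined in $V_1\oplus\cdots\oplus V_k\oplus\C^k\oplus\C^2$ by the
equations
\begin{equation}\label{cox.eq}
q_j(y_j)=m_j^2\,\kappa_j(u),\qquad j=1,\ldots,k,
\end{equation}
and by the open conditions $m\neq0$ and $(y_j,m_ju)\neq0$ for all $j$. Put
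$$c=1+2+\cdots+k.$$

\begin{lem}\label{smooth.lem}
$X(\kappa)$ is a smooth projective variety of dimension $2c+1$.
\end{lem}

\begin{proof}
The map $(q_1,\ldots,q_k):\bigoplus_jV_j\to\C^k$ is flat. Its fibers are irreducible
of dimension $2c$, because each $q_j$ has rank at least three. The affine scheme
defined by \eqref{cox.eq} is obtained from this map by base change to
$\C^k\oplus\C^2$. Hence it is irreducible of dimension $2c+k+2$, and so is its open
subset $\widehat X$. Therefore $X(\kappa)$ is irreducible of dimension $2c+1$.

It remains to check that the equations \eqref{cox.eq} have independent
differentials at every point of $\widehat X$. If $y_j\neq0$, then the $j$-th
equation has nonzero differential in the variable $y_j$, which occurs in no other
equation. If $y_j=0$, then $m_j\neq0$, $u\neq0$ and $\kappa_j(u)=0$. This happens
for at most one index $j$, since no two of the $\kappa_j$ have a common zero. For
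that index, the differential in the variable $u$ is nonzero, because $\kappa_j$ has
simple zeros. The differentials are therefore independent.
\end{proof}

\begin{lem}\label{closed.lem}
The group $\PGL_2$ has exactly $3k$ closed orbits in $X(\kappa)$.
\end{lem}

\begin{proof}
We count the fixed points of $\B$. A $\B$-stable line in $V_j\oplus\C^2$ is a
$T$-stable line in $\ell_j\oplus\C^2$, so it is $\ell_j$ or lies in $\C^2$. Hence
$Q_j^{\B}$ consists of the point $o_j=[\ell_j]$ and the two points $[0:v_j]$ with
$\kappa_j(v_j)=0$.

Let $x\in X(\kappa)^{\B}$. Its image in $Q$ lies in $\prod_jQ_j^{\B}$. Suppose first
that $u\neq0$ at $x$. Then $v_j=m_ju$ is nonzero for some $j$, and $\kappa_j(u)=0$
for each such $j$. So there is exactly one such index, and $m_i=0$ for $i\neq j$.
The point $x$ is then determined by the zero $[u]$ of $\kappa_1\cdots\kappa_k$, and
each of these $2k$ zeros gives a fixed point.

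Suppose now that $u=0$. Then $x$ lies in the fiber over $(o_1,\ldots,o_k)$, which is
the projective space with coordinates $m_1,\ldots,m_k$. The group $U$ acts
trivially on this fiber, and $T$ acts with weights $1,2,\ldots,k$, up to a common
sign. These weights are distinct, so the fiber contains exactly $k$ fixed points.
\end{proof}

\begin{prop}\label{curve.prop}
Let $C$ be the curve $w^2=\kappa_1(u)\cdots\kappa_k(u)$, of genus $k-1$. Then
$H^1(C,\Q)(-c)$ is a direct summand of the Hodge structure
$H^{2c+1}(X(\kappa),\Q)$.
\end{prop}

\begin{proof}
The conic $D_j=Q_j\cap\P(V_j^T\oplus\C^2)$, with equation $z_j^2=\kappa_j(v_j)$, is
a connected component of $Q_j^T$. Let $\Gamma\subset X(\kappa)$ be the preimage of
$D_1\times\cdots\times D_k$. Since $v_j\neq0$ on $D_j$, the set $\Gamma$ lies in the
open subset of $X(\kappa)$ where $u\neq0$ and all the $m_j$ are nonzero. Normalizing
$m_j=1$, we identify this open subset equivariantly with
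$$\{[y_1:\ldots:y_k:u]\in\P(V_1\oplus\cdots\oplus V_k\oplus\C^2)\;|\;
u\neq0,\ q_j(y_j)=\kappa_j(u)\text{ for all }j\}.$$
Then $\Gamma$ becomes
$$\{[z_1:\ldots:z_k:u]\in\P^{k+1}\;|\;z_j^2=\kappa_j(u)\text{ for all }j\}.$$
This is a complete intersection curve, so it is connected. It is fixed pointwise by
$T$, and by its definition it is open and closed in $X(\kappa)^T$. Hence $\Gamma$ is
a component of $X(\kappa)^T$, and in particular it is smooth.

The equations $q_j(y_j)=\kappa_j(u)$ and the coordinates $u$ are $T$-invariant. So
the nonzero weights of $\Omega^1_{X(\kappa)}$ along $\Gamma$ are the nonzero weights
of $V_1\oplus\cdots\oplus V_k$. Exactly $c$ of them are negative. By
Theorem \ref{bb.thm} (c), $H^1(\Gamma,\Q)(-c)$ is a direct summand of
$H^{2c+1}(X(\kappa),\Q)$. Finally, $w=z_1\cdots z_k$ defines a surjective morphism
$\Gamma\to C$, so $H^1(C,\Q)$ is a direct summand of $H^1(\Gamma,\Q)$.
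\end{proof}

\begin{ex}\label{seven.ex}
For $k=2$ we obtain a smooth projective $\PGL_2$-variety of dimension seven, with
six closed orbits and $h^{4,3}\neq0$. It is a small resolution of the divisor
$\{v_1\wedge v_2=0\}$ in the product of a quadric threefold and a quadric fivefold.
\end{ex}

\begin{rem}
We took the modules $V_j$ pairwise distinct only to get distinct weights at the end
of the proof of Lemma \ref{closed.lem}. One can instead use the adjoint modules of
$k$ different copies of $\PGL_2$. The proofs go through with $c=k$, where
Proposition \ref{curve.prop} is applied to the diagonal copy of $T$. For $k=2$ this
gives a smooth projective $\PGL_2\times\PGL_2$-variety of dimension five, with six
closed orbits and $h^{3,2}\neq0$.
\end{rem}

\subsection{Arbitrary groups}

\begin{lem}\label{induce.lem}
Let $G$ be a connected linear algebraic group that is not nilpotent, and let $X$ be
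a smooth projective $\B$-variety with $X^{\B}$ finite. Then there is a smooth
projective $G$-variety $X'$ with finitely many closed orbits such that, for all $n$,
the Hodge structure $H^n(X,\Q)$ is a direct summand of $H^n(X',\Q)$.
\end{lem}

\begin{proof}
Let $B=T_B\ltimes U_B$ be a Borel subgroup of $G$. It is not nilpotent
(\cite{bo}, Corollary 11.5), so $T_B$ acts nontrivially on the Lie algebra
$\mathfrak u$ of $U_B$. A $T_B$-stable complement of $[\mathfrak u,\mathfrak u]$
generates $\mathfrak u$. Hence $T_B$ acts nontrivially on the vector group
$U_B/[U_B,U_B]$, which therefore has a one-dimensional quotient with nontrivial
character. This quotient and this character define a surjective homomorphism
$B\to\B$.

Let $B$ act on $X$ through it, and put $X'=G\times^BX$. This is a smooth variety. It
is projective, since $X$ has a $B$-linearized ample line bundle (\cite{su}). Its
closed $G$-orbits correspond to the closed $B$-orbits in $X$, that is, to the points
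of $X^{\B}$. The map $X'\to G/B$ is smooth and projective, with fiber $X$ and simply
connected base. Its Leray spectral sequence degenerates (\cite{de}), so the
restriction $H^n(X',\Q)\to H^n(X,\Q)$ is surjective. It splits, because polarizable
Hodge structures form a semisimple category.
\end{proof}

\begin{thm}\label{odd.thm}
Let $G$ be a connected linear algebraic group that is not nilpotent.
\begin{enumerate}[(a)]
\item For every elliptic or hyperelliptic curve $C$, there is a smooth projective
$G$-variety with finitely many closed orbits whose rational cohomology contains
a Tate twist of $H^1(C,\Q)$ as a direct summand.
\item For all integers $p,q$ with $0\leq q\leq p\leq 4q/3$, there is a smooth
projective $G$-variety with finitely many closed orbits and $h^{p,q}\neq 0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{induce.lem}, it is enough to find such varieties for $\B$.

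(a) Let $g$ be the genus of $C$. Then $C$ has an equation $w^2=f(u)$, where $f$ is a
binary form of degree $2g+2$ with distinct zeros. Write $f$ as a product of $k=g+1$
quadratic forms $\kappa_j$. By Lemmas \ref{smooth.lem} and \ref{closed.lem} and
Proposition \ref{curve.prop}, the variety $X(\kappa)$ has the required properties.

(b) Put $r=p-q$ and $l=4q-3p$. Both are nonnegative, and $(p,q)=(4r+l,\,3r+l)$. Let
$X$ be the sevenfold of Example \ref{seven.ex}, and let $\B$ act diagonally on
$X^r\times(\P^1)^l$, with its standard action on $\P^1$. The fixed locus is the
product of the fixed loci of the factors, so it is finite. By the K\"unneth formula,
this variety has $h^{p,q}\neq0$.
\end{proof}

\begin{cor}\label{tori.cor}
For a connected reductive group $G$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $G$ is a torus.
\item Every smooth projective $G$-variety with finitely many closed orbits is paved
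by affine spaces.
\item Every such variety is $\Q$-filtrable for the action of some torus.
\item Every such variety has vanishing rational cohomology in odd degrees.
\item There is an integer $N$ such that every such variety has $h^{p,q}=0$ for
$|p-q|>N$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{bb.thm}, condition (i) implies all the others. It is standard that
(ii) implies (iv), and (iii) implies (iv) by \cite{go}, Section 4. A connected
reductive group that is not a torus is not nilpotent. For such a group, (iv) and (v)
fail by Theorem \ref{odd.thm}.
\end{proof}

\section{Sharpness and Rationally Smooth Varieties}

Part (a) of Theorem \ref{van.thm} is sharp, as one sees from the trivial action on an
abelian variety of dimension $d$. We now show that part (b) is sharp for $q=1$. For
$d=0$, the projective line is an example.

Let $d\geq1$ and $a\geq d+1$, and let $f(u)$ be a form of degree $2a$ on $\C^{d+1}$
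that defines a smooth hypersurface in $\P^d$. Consider the $\P^3$-bundle over $\P^d$
whose points are the triples $(y,m,u)\in V_1\oplus\C\oplus\C^{d+1}$ with
$(y,m)\neq0$ and $u\neq0$, modulo
$$(y,\,m,\,u)\sim(s_1y,\ s_0^{-a}s_1m,\ s_0u),\qquad s_0,s_1\in\C^*.$$
Let $Z(f)$ be the $\PGL_2$-stable hypersurface $q_1(y)=m^2f(u)$ in this bundle.

\begin{prop}\label{sharp.prop}
$Z(f)$ is a smooth projective variety with $\dim Z(f)^{\B}=d$ and
$h^{d+1,1}(Z(f))\neq0$. If $d=1$, then $H^3(Z(f),\Q)\simeq H^1(C,\Q)(-1)$, where $C$
is the curve $w^2=f(u)$.
\end{prop}

\begin{proof}
The equation has nonzero differential where $y\neq0$. Where $y=0$, we have $m\neq0$
and $f(u)=0$, and the differential in $u$ is nonzero. So $Z(f)$ is smooth. It is
connected, being a family of quadric surfaces over $\P^d$. The fixed locus of $\B$
consists of the section $\{y\in\ell_1,\ m=0\}\simeq\P^d$ and the locus
$\{y=0,\ f(u)=0\}$, so it has dimension $d$.

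The fixed locus of $T$ consists of two sections and the double cover $F$ of $\P^d$
given by $z_1^2=m^2f(u)$. The normal weights along $F$ are $1$ and $-1$. The
canonical bundle of $F$ is the pull-back of $\O(a-d-1)$, so $h^{d,0}(F)\neq0$. The
assertions on cohomology now follow from Theorem \ref{bb.thm} (c).
\end{proof}

Recall that a variety $Y$ of dimension $n$ is {\bf rationally smooth} if, for every
$y\in Y$, the group $H^i(Y,Y\setminus\{y\};\Q)$ is $\Q$ for $i=2n$ and zero
otherwise. Quotient singularities are rationally smooth (\cite{bri:rat},
Proposition A1). The cohomology of a rationally smooth projective variety carries
pure Hodge structures, so its Hodge numbers are defined.

\begin{thm}\label{ratsm.thm}
For every $g\geq 1$ there is a normal, rationally smooth, projective
$\PGL_2$-threefold with finitely many closed orbits and $h^{2,1}=g$.
\end{thm}

\begin{proof}
Take $d=1$ and $a=g+1$ above, so that the curve $C$ has genus $g$. Let
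$$Y=\{[y:u]\in\P(a,a,a,1,1)\;|\;q_1(y)=f(u)\},$$
where $y\in V_1$ has degree $a$ and $u\in\C^2$ has degree one. The affine cone over
$Y$ is smooth away from the origin. Hence $Y$ has only quotient singularities, and it
is normal and rationally smooth. If $[y:u]$ is fixed by $\B$ and $u\neq0$, then $y$
is a $\B$-invariant vector, so $y=0$ and $f(u)=0$. If $u=0$, then $y\in\ell_1$. Thus
$Y$ has $2g+3$ closed orbits.

The formula $(y,m,u)\mapsto[y:m^{1/a}u]$ does not depend on the choice of the root,
and defines a morphism $\rho:Z(f)\to Y$. It is an isomorphism outside the divisor
$E=\{m=0\}\simeq D\times\P^1$, which it projects onto the conic $D=\{u=0\}\subset Y$.
So there is an exact sequence of mixed Hodge structures
$$H^2(E,\Q)\longrightarrow H^3(Y,\Q)\longrightarrow
H^3(Z(f),\Q)\oplus H^3(D,\Q)\longrightarrow H^3(E,\Q).$$
The first map is zero, since its source and target are pure of different weights.
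Moreover, $H^3(D,\Q)=H^3(E,\Q)=0$. By Proposition \ref{sharp.prop}, we conclude that
$H^3(Y,\Q)\simeq H^1(C,\Q)(-1)$.
\end{proof}

Comparing this example with the vanishing theorem gives an obstruction to resolving
singularities without creating families of closed orbits.

\begin{cor}
Let $Y$ be the threefold constructed in Theorem \ref{ratsm.thm}. Every smooth
projective $\SL_2$-variety that admits a surjective morphism onto $Y$ has infinitely
many closed orbits. In particular, this holds for every projective equivariant
resolution of $Y$.
\end{cor}

\begin{proof}
Let $X\to Y$ be such a morphism. Since $H^3(Y,\Q)$ is pure, it injects into
$H^3(X,\Q)$. Hence $H^3(X,\Q)\neq0$, and Corollary \ref{rankone.cor} applies.
\end{proof}

We end with the case that is missing from Theorem \ref{odd.thm}. A connected
nilpotent group is the product of a torus and a unipotent group $U$. If
$\dim U\leq1$, then its fixed locus satisfies the bound $(*)$, by
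Theorems \ref{bb.thm} and \ref{cl.thm}. We do not know whether this remains true for
$\dim U\geq2$, even when there is a single fixed point.

\begin{thebibliography}{99}

\bibitem{ac} E. Akyildiz, J. B. Carrell, \emph{A generalization of the
Kostant--Macdonald identity}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989), 3934--3937.

\bibitem{bb1} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic
groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem{bb2} A. Bia{\l}ynicki-Birula, \emph{Some properties of the decompositions of
algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. S\'er.
Sci. Math. Astronom. Phys. 24 (1976), 667--674.

\bibitem{bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{bri:rat} M. Brion, \emph{Rational smoothness and fixed points of torus
actions}, Transform. Groups 4 (1999), 127--156.

\bibitem{bri:van} M. Brion, \emph{Vanishing theorems for Dolbeault cohomology of log
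homogeneous varieties}, Tohoku Math. J. 61 (2009), 365--392.

\bibitem{bc} M. Brion, J. B. Carrell, \emph{The equivariant cohomology ring of regular
varieties}, Michigan Math. J. 52 (2004), 189--203.

\bibitem{bro} P. Brosnan, \emph{On motivic decompositions arising from the method of
Bia{\l}ynicki-Birula}, Invent. Math. 161 (2005), 91--111.

\bibitem{cl} J. B. Carrell, D. I. Lieberman, \emph{Holomorphic vector fields and
Kaehler manifolds}, Invent. Math. 21 (1973), 303--309.

\bibitem{cs1} J. B. Carrell, A. J. Sommese, \emph{Some topological aspects of $\C^*$
actions on compact Kaehler manifolds}, Comment. Math. Helv. 54 (1979), 567--582.

\bibitem{cs2} J. B. Carrell, A. J. Sommese, \emph{$\SL(2,\C)$ actions on compact
Kaehler manifolds}, Trans. Amer. Math. Soc. 276 (1983), 165--179.

\bibitem{de} P. Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968), 107--126.

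\bibitem{fu} A. Fujiki, \emph{Fixed points of the actions on compact K\"ahler
manifolds}, Publ. Res. Inst. Math. Sci. 15 (1979), 797--826.

\bibitem{go} R. Gonzales, \emph{Rational smoothness, cellular decompositions and GKM
theory}, Geom. Topol. 18 (2014), 291--326.

\bibitem{hr} T. Hausel, K. Rychlewicz, \emph{Spectrum of equivariant cohomology as a
fixed point scheme}, arXiv:2212.11836.

\bibitem{ke} G. Kempf, \emph{The Grothendieck--Cousin complex of an induced
representation}, Adv. Math. 29 (1978), 310--396.

\bibitem{su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14
(1974), 1--28.

\bibitem{te} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math.
152 (2000), 1--43.

\bibitem{virk} R. Virk, \emph{Tate classes, equivariant geometry and purity},
arXiv:1507.07279.

\end{thebibliography}

\end{document}
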